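\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Closed three-manifold groups in $\Sp(4,\Z)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\Sp(4,\Z)$ has Zariski dense subgroups isomorphic to
fundamental groups of closed aspherical $3$-manifolds. We construct
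infinitely many pairwise incommensurable such subgroups from graph
manifolds, and another from a finite cover of the double of the Borromean
rings exterior. In the opposite direction, we prove that every Anosov
subgroup of $\Sp(4,\Z)$ has virtual cohomological dimension at most two.
Combined with bending, these results show that every lattice in $\Sp(4,\R)$
contains a Zariski dense closed aspherical $3$-manifold group, and that this
group can be chosen Anosov exactly when the lattice is not commensurable
with $\Sp(4,\Z)$.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

This paper concerns thin subgroups of lattices in $\Sp(4,\R)$. A subgroup
of a lattice is {\bf thin} if it is Zariski dense and has infinite index;
see \cite{Sa}, \cite{KLLR}. A basic problem of the subject is to decide
which groups occur as thin subgroups of a given lattice, and in particular
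which fundamental groups of closed aspherical manifolds do.

For $\Sp(4,\Z)$, the best known examples are the virtually free
hypergeometric monodromy groups of Brav and Thomas \cite{BT}. Thin surface
groups were found by Long and Thistlethwaite \cite{LT}; see also \cite{Au}.
In other lattices, manifolds of higher dimension have been reached by
bending \cite{BL} and by reflection groups \cite{ADLM}. Recently D.~H.~Lee
\cite{Le} found a closed hyperbolic $3$-manifold group with infinitely many
incommensurable thin copies in $\SL(4,\Z)$. We know of no earlier thin
subgroup of $\Sp(4,\Z)$ which is the fundamental group of a closed
aspherical $3$-manifold.

There is an arithmetic reason for the difficulty. The group $\Sp(4,\R)$ is
a double cover of $\SO_0(3,2)$, and its lattices come from quadratic forms
in five variables. The usual construction bends the cocompact Kleinian
group of an anisotropic subform of signature $(3,1)$. The form belonging to
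$\Sp(4,\Z)$ vanishes on a rational plane, so it has no such subform.

We call two subgroups of $\Sp(4,\R)$ {\bf commensurable} if they share a
subgroup of finite index after one of them is conjugated by a real
symplectic similitude. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item The group $\Sp(4,\Z)$ contains infinitely many pairwise
incommensurable thin subgroups which are fundamental groups of closed
aspherical graph manifolds.
\item Let $X$ be the exterior of the Borromean rings or of the Whitehead
link. The double of $X$ has a finite cover whose fundamental group is a
thin subgroup of $\Sp(4,\Z)$.
\end{enumerate}
\end{theorem}

For comparison, some closed graph manifold groups have no faithful
four-dimensional representation over any field \cite{Bu}.

All the manifolds in Theorem \ref{main} contain incompressible tori, so
their groups are not Anosov. The second theorem shows that this failure of
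the Anosov property is unavoidable, and that it is peculiar to $\Sp(4,\Z)$.

\begin{theorem}\label{dichotomy}
Let $\mathcal L\subset\Sp(4,\R)$ be a lattice.
\begin{enumerate}
\item If $\mathcal L$ is commensurable with $\Sp(4,\Z)$, every Anosov
subgroup of $\mathcal L$ has virtual cohomological dimension at most $2$.
\item Otherwise $\mathcal L$ contains a thin Anosov subgroup which is the
fundamental group of a closed hyperbolic $3$-manifold.
\end{enumerate}
\end{theorem}

\begin{corr}
Every lattice in $\Sp(4,\R)$ has a thin subgroup which is the fundamental
group of a closed aspherical $3$-manifold.
\end{corr}

\begin{proof}
The assertion depends only on the commensurability class of the lattice.
Combine Theorem \ref{main} with Theorem \ref{dichotomy}(2).
\end{proof}

We do not decide whether $\Sp(4,\Z)$ contains a closed hyperbolic
$3$-manifold group which is not Anosov (Question \ref{q-hyp}).

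Our geometric tools come from anti-de Sitter geometry. The fact that a
complete spacelike hypersurface is a graph goes back at least to Mess
\cite{Me}. Products of hyperbolic spaces appear as such hypersurfaces in
the work of Barbot \cite{Ba}. We glue pieces of two products with the
factors exchanged, as in the flip manifolds of Kapovich and Leeb \cite{KL}.
Reflection groups were used in this geometry by G.-S.~Lee and Marquis
\cite{LM}. The point of Theorem \ref{main} is that these constructions can
be carried out over $\Z$ in a split form. Theorem \ref{dichotomy}(2) uses
only known methods: the bending of Johnson and Millson \cite{JM}, with a
unit as parameter as in \cite{BL}, and a theorem of Barbot.

\subsection{Contents}

\begin{itemize}
\item Section \ref{s-general} translates the problem into the language of
quadratic forms and gives criteria for density and faithfulness.
\item Section \ref{s-graph} constructs the graph manifolds and proves
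Theorem \ref{main}(1).
\item Section \ref{s-double} proves Theorem \ref{main}(2) with a group
generated by six reflections.
\item Section \ref{s-anosov} proves Theorem \ref{dichotomy}. It is
independent of Sections \ref{s-graph} and \ref{s-double}.
\item Section \ref{s-open} lists what remains open.
\end{itemize}

\section{The general setting.}\label{s-general}

\subsection{Symplectic and orthogonal groups}

Let $\omega$ be the standard symplectic form on $\Q^4$, and let
$V_0\subset\wedge^2\Q^4$ be the kernel of contraction with $\omega$. The
wedge product, taken with a suitable sign, gives $V_0$ a quadratic form of
signature $(3,2)$. The action on $V_0$ is an isogeny $\Sp_4\to\SO(V_0)$
over $\Q$ with kernel $\pm1$. Isotropic lines in $V_0\otimes\R$ correspond
to Lagrangian planes in $\R^4$.

\begin{defn}
A non-degenerate quadratic space of dimension $5$ over $\Q$ is {\bf split}
if it contains a totally isotropic plane.
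\end{defn}

A split space is the sum of two hyperbolic planes and a line. Hence any two
split spaces are isometric after one of the forms is rescaled. The space
$V_0$ is split.

\begin{lemma}\label{lift}
Let $\Lambda$ be an integral quadratic lattice of signature $(3,2)$ such
that $\Lambda\otimes\Q$ is split. Let $\Gamma\subset\OO(\Lambda)$ be a
subgroup whose Zariski closure has Lie algebra
$\mathfrak{so}(\Lambda\otimes\R)$. Then a subgroup of finite index in
$\Gamma$ lifts isomorphically to a torsion-free Zariski dense subgroup of
$\Sp(4,\Z)$.
\end{lemma}

\begin{proof}
We have an isogeny $\Sp_4\to\SO(\Lambda\otimes\Q)$ over $\Q$. The principal
congruence subgroup of level $3$ in $\Sp(4,\Z)$ is torsion-free, so it maps
injectively. Its image is arithmetic \cite{BH}, and therefore meets
$\Gamma$ in a subgroup of finite index. The Zariski closure of the lift of
this subgroup has dimension $10$, so it is $\Sp_4$.
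\end{proof}

The virtual cohomological dimension of a lattice in $\Sp(4,\R)$ is $6$
minus its $\Q$-rank \cite{BS}, hence at least $4$. So a closed aspherical
$3$-manifold group inside such a lattice always has infinite index, and it
is thin as soon as it is Zariski dense.

\subsection{A family of split lattices}

Let $A$ be the lattice with basis $a,a'$ and products
\[
\ip aa=\ip{a'}{a'}=2,\qquad \ip a{a'}=-3 .
\]
It has signature $(1,1)$ and determinant $-5$. Take two copies $A_1$, $A_2$
of $A$, with bases $a,a'$ and $b,b'$. For an integer $m>0$ form the
orthogonal sum
\[
\Lambda_m=A_1\oplus A_2\oplus\Z e,\qquad \ip ee=2m .
\]
The space $V=\Lambda_m\otimes\R$ has signature $(3,2)$. We identify
$\mathfrak{so}(V)$ with $\wedge^2V$.

\begin{lemma}\label{split}
The space $\Lambda_m\otimes\Q$ is split. The subsets $A_1\wedge e$ and
$A_2\wedge e$ generate the real Lie algebra $\mathfrak{so}(V)$.
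\end{lemma}

\begin{proof}
The vectors $u=a+a'$ and $u'=-2a-a'$ satisfy $\ip uu=\ip{u'}{u'}=-2$ and
$\ip u{u'}=3$. So $b+u$ and $b'+u'$ span a totally isotropic plane. For the
second assertion, if $x,y\perp e$ then
$[x\wedge e,y\wedge e]=\pm2m\,x\wedge y$.
\end{proof}

\subsection{Spacelike immersions}

\begin{defn}
A $C^1$ map $h$ from a manifold to $V$ is {\bf spacelike} if the pullback
of the quadratic form under $dh$ is positive definite at every point.
\end{defn}

\begin{lemma}\label{faithful}
Let a discrete group $\Gamma$ act faithfully, properly and cocompactly on a
connected smooth $3$-manifold $N$ without boundary. Let
$\rho:\Gamma\to\OO(V)$ be a homomorphism and $h:N\to V$ an equivariant
spacelike map. Then $N$ is homeomorphic to $\R^3$, and $\rho$ is injective.
\end{lemma}

\begin{proof}
The induced metric $g$ on $N$ is continuous and $\Gamma$-invariant, hence
complete. Write $V=V_+\oplus V_-$ as the orthogonal sum of a positive
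$3$-space and a negative plane, and let $f:N\to V_+$ be the first component
of $h$. We have $|df(v)|^2\ge g(v,v)$, so $f$ is a local
$C^1$-diffeomorphism. A partial lift of a path of finite length in $V_+$
has finite length in $N$, and it extends by completeness. Thus $f$ is a
covering of $V_+\cong\R^3$, and so a homeomorphism.

In particular $h$ is injective. If $\rho(\gamma)=1$, then
$h(\gamma x)=h(x)$ for all $x$. So $\gamma$ acts trivially on $N$, and
$\gamma=1$.
\end{proof}

\section{Graph manifolds.}\label{s-graph}

\subsection{Introduction}

Fix an odd prime $p\equiv\pm2\pmod 5$. By Dirichlet's theorem there are
infinitely many such primes. Let
\[
L=L_p=A\oplus\Z e,\qquad \ip ee=2p .
\]
The lattice $\Lambda_p$ can be written as $L\oplus A$ in two ways. Each
way gives a spacelike copy of $\HH^2\times\R$ in $V$, and the two copies
are tangent along a flat plane. We cut both along this plane and its
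translates, and join a piece of one to a piece of the other.

\subsection{A surface with geodesic boundary}

The quadratic form of $L$ is $2(x^2-3xy+y^2+pz^2)$. The discriminant $5$ of
the binary part is not a square modulo $p$. Hence $L$ is anisotropic over
$\Q_p$, and so over $\Q$.

Let $\HH^2$ be one sheet of the hyperboloid $\ip vv=-1$ in $L\otimes\R$,
and let $G$ be the group of isometries of $L$ which preserve this sheet.
Since $L$ is anisotropic, $G$ acts properly and cocompactly on $\HH^2$
\cite{BH}. It contains the reflection $s$ in $e$, whose mirror is the line
\[
\ell=\HH^2\cap e^\perp\subset A\otimes\R .
\]
Let $D\subset G$ be the stabilizer of $e$. This is the group of isometries
of $A$ which preserve $\ell$. It acts faithfully on $\ell$. The action is
cocompact, because the reflections in $a$ and $a'$ generate an infinite
dihedral subgroup of $D$.

\begin{lemma}
The lines $g\ell$, $g\in G$, form a locally finite family, and any two of
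them are equal or disjoint.
\end{lemma}

\begin{proof}
The vectors of norm $2p$ whose mirrors meet a given compact set form a
bounded subset of $L\otimes\R$. This gives local finiteness.

Let $e'=ge\ne\pm e$, and suppose that $g\ell$ meets $\ell$. Then $e,e'$
span a positive plane, so $|\ip e{e'}|<2p$. Also
$\ip{e'}L=\ip eL=2p\Z$. Hence $\ip e{e'}=0$, that is, $e'\in A$. Since
$\ip{e'}A\subset p\Z$ and $\det A$ is prime to $p$, we get $e'\in pA$. Then
$p^2$ divides $\ip{e'}{e'}=2p$, a contradiction.
\end{proof}

These lines cut $\HH^2$ into closed convex tiles, which $G$ permutes. Let
$C$ be the tile adjacent to $\ell$ on the side $\ip ve\ge0$, and let
$\Delta\subset G$ be its stabilizer.

\begin{lemma}\label{tile}
The group $\Delta$ is non-elementary and acts cocompactly on $C$. It
permutes the boundary lines of $C$ transitively, and the stabilizer of
$\ell$ in $\Delta$ is $D$.
\end{lemma}

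\begin{proof}
Cocompactness follows from the cocompactness of $G$ and the local
finiteness of the tiling. Consequently the limit set of $\Delta$ is the
ideal boundary of $C$. The tile $C$ has interior and is bounded by complete
geodesics, so it has more than two ideal points. Thus $\Delta$ is
non-elementary.

If $g\ell$ is a boundary line of $C$, the two tiles adjacent to it are $gC$
and $gsC$. So either $g$ or $gs$ lies in $\Delta$, and both send $\ell$ to
$g\ell$. Finally, an element of $G$ which preserves $\ell$ sends $e$ to
$\pm e$, and it preserves $C$ exactly when the sign is positive.
\end{proof}

\subsection{Gluing}

Consider the manifolds with boundary, and the groups acting on them,
\[
N_1=C\times\ell,\quad \Gamma_1=\Delta\times D;\qquad
N_2=\ell\times C,\quad \Gamma_2=D\times\Delta .
\]
Each $N_i$ has $\Pi=\ell\times\ell$ as a boundary plane. By Lemma
\ref{tile}, the group $\Gamma_i$ permutes the boundary planes transitively,
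and the stabilizer of $\Pi$ is $D\times D$. Put
\[
\Gamma=\Gamma_1*_{D\times D}\Gamma_2 .
\]
The manifolds $\Gamma\times_{\Gamma_1}N_1$ and $\Gamma\times_{\Gamma_2}N_2$
have the same boundary $\Gamma\times_{D\times D}\Pi$. Gluing them gives a
$3$-manifold $N$ without boundary. It consists of copies of $N_1$ and $N_2$
arranged along the Bass--Serre tree of $\Gamma$, so it is connected. The
action of $\Gamma$ on $N$ is proper and cocompact. It is also faithful: an
element acting trivially preserves $N_1$, so it lies in $\Gamma_1$, which
acts faithfully on $N_1$.

Define isometric embeddings $\iota_1,\iota_2:L\to\Lambda_p$ by identifying
$A$ with $A_1$, respectively $A_2$, and setting
\[
\iota_1(e)=e,\qquad \iota_2(e)=-e .
\]
Then $\Lambda_p=\iota_1(L)\oplus\iota_2(A)=\iota_1(A)\oplus\iota_2(L)$. The
first decomposition gives an action of $\Gamma_1$ on $\Lambda_p$, and the
second an action of $\Gamma_2$. They agree on $D\times D$, and so define a
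homomorphism $\rho:\Gamma\to\OO(\Lambda_p)$.

\begin{prop}\label{embedding}
The manifold $N$ is homeomorphic to $\R^3$, the homomorphism $\rho$ is
injective, and the Zariski closure of its image has Lie algebra
$\mathfrak{so}(V)$.
\end{prop}

\begin{proof}
On both $N_1$ and $N_2$ put $h(x,y)=\iota_1(x)+\iota_2(y)$. This map is
$\Gamma_i$-equivariant on $N_i$, and the two definitions agree on $\Pi$. So
it extends to a $\rho$-equivariant map $h:N\to V$. On each piece $h$
induces the product metric of $\HH^2\times\R$.

It remains to examine $h$ along $\Pi$. Let $\hat e=e/\sqrt{2p}$. For small
$\varepsilon$, the points $\sqrt{1+z^2}\,x+z\hat e$ with $x\in\ell$ and
$0\le z<\varepsilon$ form a collar of $\ell$ in $C$. Use the coordinate $z$
on $N_1$ and its negative on $N_2$. This identifies a neighbourhood of
$\Pi$ in $N$ with $\ell\times\ell\times(-\varepsilon,\varepsilon)$, and
gives $N$ an invariant smooth structure. In these coordinates
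\[
h(x,y,z)=\sqrt{1+z_+^2}\;\iota_1(x)+\sqrt{1+z_-^2}\;\iota_2(y)+z\hat e,
\qquad z_\pm=\max(\pm z,0).
\]
This map is $C^1$, and at $z=0$ it induces the metric $dx^2+dy^2+dz^2$.
Thus $h$ is spacelike, and Lemma \ref{faithful} gives the first two
assertions.

Since $\Delta$ is non-elementary, its Zariski closure has Lie algebra
$\mathfrak{so}(L\otimes\R)$. So the Lie algebra of the closure of
$\rho(\Gamma)$ contains $A_1\wedge e$ and $A_2\wedge e$. Now apply Lemma
\ref{split}.
\end{proof}

\subsection{Conclusion}

We now prove Theorem \ref{main}(1). By Proposition \ref{embedding} and
Lemmas \ref{lift} and \ref{split}, a torsion-free subgroup of finite index
in $\Gamma$ lifts to a Zariski dense subgroup
$\Gamma^{(p)}\subset\Sp(4,\Z)$. We may assume that it preserves the
orientation of $N$. Then $M_p=N/\Gamma^{(p)}$ is a closed orientable
$3$-manifold with universal cover $\R^3$.

The translates of $\Pi$ project to incompressible tori. These cut $M_p$
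into quotients of $C\times\ell$ by subgroups of finite index in
$\Delta\times D$. Each piece is Seifert fibred by the images of the lines
$\{x\}\times\ell$, over a base of negative Euler characteristic. On the two
sides of a torus the fibres come from different factors of
$\ell\times\ell$. So $M_p$ is a graph manifold, and this is its JSJ
decomposition.

Suppose that $\Gamma^{(p)}$ and $\Gamma^{(q)}$ are commensurable for two of
our primes $p\ne q$. Then an automorphism $\varphi$ of the algebraic group
$\Sp_4$ maps a subgroup of finite index in $\Gamma^{(p)}$ onto one in
$\Gamma^{(q)}$. It sends a Zariski dense set of rational points to rational
points, so it is defined over $\Q$.

An isomorphism between fundamental groups of closed Haken manifolds is
induced by a homeomorphism \cite{Wa}, and so it matches the subgroups of
the JSJ pieces up to conjugacy \cite{JS}. Take the subgroup of a piece of a
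finite cover of $M_p$. The identity component of its Zariski closure is
isogenous over $\Q$ to $\SO(L_p)\times\SO(A)$, and $\SO(A)$ is a torus.
Applying $\varphi$ and passing to derived groups, we find that $\SO(L_p)$
and $\SO(L_q)$ are isogenous over $\Q$. But $L_p$ is anisotropic over
$\Q_p$, whereas $L_q\otimes\Z_p$ is unimodular of rank $3$ and hence
isotropic. This contradiction finishes the proof. \qed

\section{A manifold with hyperbolic pieces.}\label{s-double}

\subsection{Six reflections}

We use the following form of the theorem of Tits and Vinberg, in which the
roots need not be linearly independent.

\begin{theorem}[\cite{Vi}; see also \cite{Kr}, \S1.2]\label{vinberg}
Let $r_1,\dots,r_k$ be vectors of norm $2$ in a real quadratic space.
Assume that some linear form is positive on all of them. For $i\neq j$,
assume that either $\ip{r_i}{r_j}=-2\cos(\pi/m_{ij})$ with an integer
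$m_{ij}\ge2$, or $\ip{r_i}{r_j}\le-2$, in which case put $m_{ij}=\infty$.
Then the reflections in the $r_i$ generate a Coxeter group with exponents
$m_{ij}$.
\end{theorem}

In the lattice $\Lambda_3$, where $\ip ee=6$, put
\[
n=a+a'+b+b',\qquad r=n+e,\qquad r'=n-e .
\]
We have $\ip nn=-4$, and the Gram matrix of $a,a',b,b',r,r'$ is
\[
\begin{pmatrix}
 2&-3& 0& 0&-1&-1\\
-3& 2& 0& 0&-1&-1\\
 0& 0& 2&-3&-1&-1\\
 0& 0&-3& 2&-1&-1\\
-1&-1&-1&-1& 2&-10\\
-1&-1&-1&-1&-10&2
\end{pmatrix}.
\]
The form $-\ip n\cdot$ is positive on all six vectors. Let
$W\subset\OO(\Lambda_3)$ be the group generated by the six reflections. By
Theorem \ref{vinberg} it is a Coxeter group. The exponent of $r,r'$ is
infinite, so
\begin{equation}\label{amalgam}
W=P*_EP',
\end{equation}
where $E\cong D_\infty\times D_\infty$ is generated by the reflections in
$a,a',b,b'$, and $P$, $P'$ are obtained by adding the reflection in $r$,
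respectively $r'$.

\begin{lemma}\label{dense}
The Zariski closure of $W$ has Lie algebra $\mathfrak{so}(V)$.
\end{lemma}

\begin{proof}
Call this Lie algebra $\mathfrak h$. Since $E\subset W$, it contains the
split Cartan subalgebra $\mathfrak a$ spanned by $a\wedge a'$ and
$b\wedge b'$. Hence it contains the root components of each of its
elements. The reflection in $r$ sends $a\wedge a'$ to
\[
(a+r)\wedge(a'+r)=a\wedge a'+(a-a')\wedge n+(a-a')\wedge e .
\]
The first two terms lie in $\wedge^2(e^\perp)$, which is the sum of
$\mathfrak a$ and the long root spaces. The space $(A_1\otimes\R)\wedge e$
is the sum of two short root spaces, one for each isotropic line in
$A_1\otimes\R$. The vector $a-a'$ is not isotropic, so the last term has a
non-zero component in both. Thus $A_1\wedge e\subset\mathfrak h$. By
symmetry $A_2\wedge e\subset\mathfrak h$, and Lemma \ref{split} applies.
\end{proof}

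\subsection{The Picard group}

The complements of the Borromean rings and of the Whitehead link are
quotients of $\HH^3$ by subgroups of finite index in the Picard group
$\operatorname{PSL}(2,\Z[i])$; see \cite{MR}. So Theorem \ref{main}(2) is a
case of the following statement.

\begin{prop}
Let $X$ be a compact orientable $3$-manifold with torus boundary whose
interior is hyperbolic and commensurable with
$\HH^3/\operatorname{PSL}(2,\Z[i])$. Then the double of $X$ has a finite
cover whose fundamental group is a thin subgroup of $\Sp(4,\Z)$.
\end{prop}

\begin{proof}
In the upper half-space consider the pyramid
\[
\{(w,t)\in\C\times\R_{>0}\;:\;
|\operatorname{Re}w|\le\tfrac12,\ |\operatorname{Im}w|\le\tfrac12,\
|w|^2+t^2\ge1\}.
\]
It has finite volume and one ideal vertex. Adjacent vertical faces are
orthogonal, and each vertical face meets the hemisphere at the angle
$\pi/3$. So its reflection group is isomorphic to $P$, and $E$ corresponds
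to the stabilizer of the ideal vertex. The five reflections are
$w\mapsto\pm1-\bar w$, $w\mapsto\bar w\pm i$ and $w\mapsto1/\bar w$. Hence
this group is commensurable with the Picard group.

Let $Y$ be the compact orbifold obtained from $\HH^3/P$ by removing a
neighbourhood of the cusp. By van Kampen's theorem and \eqref{amalgam}, the
double of $Y$ along the cusp section has orbifold fundamental group $W$.
Let $X'$ be a common finite cover of $X$ and $Y$. The double of $X'$ is a
closed aspherical manifold, and it finitely covers the doubles of both $X$
and $Y$. Its fundamental group therefore has finite index in $W$. Now apply
Lemmas \ref{lift}, \ref{split} and \ref{dense}.
\end{proof}

\section{Anosov subgroups.}\label{s-anosov}

\subsection{Definition and boundary maps}

For $g\in\Sp(4,\R)$ let $\sigma_1(g)\ge\dots\ge\sigma_4(g)$ be its singular
values. They satisfy $\sigma_1\sigma_4=\sigma_2\sigma_3=1$. When
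$\sigma_k(g)>\sigma_{k+1}(g)$, let $U_k(g)$ be the span of the $k$ longest
axes of the ellipsoid $g(S^3)$. The hyperplane $U_3(g)$ is the
$\omega$-orthogonal of the line $U_1(g)$.

Anosov subgroups were introduced in \cite{La} and \cite{GW}. We use the
equivalent definition of \cite{KLP} and \cite{BPS}.

\begin{defn}
Let $k\in\{1,2\}$. A finitely generated subgroup $\Gamma\subset\Sp(4,\R)$
is {\bf $k$-Anosov} if $\sigma_k(\gamma)/\sigma_{k+1}(\gamma)$ grows at
least exponentially in the word length of $\gamma$. It is {\bf Anosov} if
it is $1$-Anosov or $2$-Anosov.
\end{defn}

\begin{theorem}[\cite{KLP}, \cite{BPS}]\label{boundary}
A $k$-Anosov group $\Gamma$ is word hyperbolic. For $j=k$ and $j=4-k$ there
is a continuous equivariant map $\xi^j$ from its Gromov boundary
$\partial\Gamma$ to the Grassmannian of $j$-planes in $\R^4$, such that
$U_j(\gamma_n)\to\xi^j(x)$ whenever $\gamma_n\to x$. For $x\ne y$ one has
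$\xi^k(x)\oplus\xi^{4-k}(y)=\R^4$.
\end{theorem}

\subsection{Lagrangian limit planes are irrational}

\begin{lemma}\label{irrational}
Let $\Gamma\subset\Sp(4,\Z)$ be $2$-Anosov. Then no plane $\xi^2(x)$
contains a non-zero rational vector.
\end{lemma}

\begin{proof}
Suppose that $0\ne v\in\xi^2(x)\cap\Z^4$. Let $\gamma_n$ be a geodesic ray
in $\Gamma$ from $1$ to $x$. After passing to a subsequence, we have
$\gamma_n^{-1}x\to y$ and $\gamma_n^{-1}\to z$ for some
$y,z\in\partial\Gamma$. A geodesic from $\gamma_n^{-1}$ to $\gamma_n^{-1}x$
passes through $1$, so $y\ne z$.

Put $v_n=\gamma_n^{-1}v$. This vector lies in $\xi^2(\gamma_n^{-1}x)$,
which tends to $\xi^2(y)$. The plane $S_n=U_2(\gamma_n^{-1})$ tends to the
transverse plane $\xi^2(z)$. Hence $\operatorname{dist}(v_n,S_n)\ge c|v_n|$
for some $c>0$ and all large $n$. The map $\gamma_n$ sends $S_n$ and its
Euclidean orthogonal complement to orthogonal planes, and it expands the
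complement by a factor of at least $\sigma_2(\gamma_n)$. Therefore
\[
|v|=|\gamma_nv_n|\ge c\,\sigma_2(\gamma_n)\,|v_n| .
\]
Now $\sigma_2(\gamma_n)^2=\sigma_2(\gamma_n)/\sigma_3(\gamma_n)\to\infty$,
so $v_n\to0$. This is impossible for non-zero integer vectors.
\end{proof}

\begin{prop}\label{two}
If $\Gamma\subset\Sp(4,\Z)$ is $2$-Anosov, then $\dim\partial\Gamma\le1$.
\end{prop}

\begin{proof}
Given $x_0\in\partial\Gamma$, choose a rational hyperplane $H\subset\R^4$
which does not contain $\xi^2(x_0)$. On a compact neighbourhood $K$ of
$x_0$, the rule $x\mapsto\xi^2(x)\cap H$ defines a continuous map to the
projective plane $\mathbb P(H)$. By transversality it is injective, and so
an embedding. By Lemma \ref{irrational} its image contains no rational
point, so it has empty interior. A subset of a surface with empty interior
has dimension at most $1$ \cite[Theorem IV.3]{HW}. Thus every point of
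$\partial\Gamma$ has a neighbourhood of dimension at most $1$.
\end{proof}

\subsection{The projective case}

The next bound does not use integrality. It is related to the results of
Canary and Tsouvkas \cite{CT}, and we give a direct proof.

\begin{prop}\label{one}
If $\Gamma\subset\Sp(4,\R)$ is $1$-Anosov, then $\dim\partial\Gamma\le1$.
\end{prop}

\begin{proof}
Every point of $\partial\Gamma$ has a compact neighbourhood $K$ on which
$\xi^1$ lifts to a continuous map $v:K\to\R^4\setminus0$. Put
$f(x,y)=\omega(v(x),v(y))$. The hyperplane $\xi^3(y)$ is the
$\omega$-orthogonal of $\xi^1(y)$. So by Theorem \ref{boundary} the
antisymmetric function $f$ vanishes only on the diagonal.

We claim that for $y\ne z$ in $K$ there is an open set $U\ni y$ in $K$
which has at most one boundary point and whose closure misses $z$. Changing
the sign of $f$ if necessary, assume that $f(z,y)>0$. If $f(w,y)f(w,z)<0$
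for some $w$, take
\[
U=\{x: f(w,x)f(w,y)>0\}.
\]
Its boundary is contained in $\{w\}$. If there is no such $w$, then
\[
U=\{x:f(z,x)>0\}=\{x:f(y,x)\ge0\}
\]
is open and closed, contains $y$, and misses $z$. This proves the claim.

By compactness, finite intersections of such sets form a base of
neighbourhoods of $y$ in $K$. They have finite boundaries, so $\dim K\le1$.
\end{proof}

For an infinite, virtually torsion-free hyperbolic group, the virtual
cohomological dimension equals $\dim\partial\Gamma+1$ \cite{BeM}. Both this
number and the Anosov property are unchanged by conjugation and by passing
to a subgroup of finite index. So Propositions \ref{two} and \ref{one}
prove Theorem \ref{dichotomy}(1).

\subsection{The other lattices}

We will use the following theorem.

\begin{theorem}[\cite{Ba}, \cite{BaM}]\label{barbot}
Let $\Gamma_0\subset\SO_0(3,1)$ be a torsion-free cocompact lattice. Every
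representation $\Gamma_0\to\SO_0(3,2)$ in the connected component of the
inclusion is faithful, and is Anosov with respect to the stabilizer of an
isotropic line.
\end{theorem}

A lift of such a representation to $\Sp(4,\R)$ is $2$-Anosov.

Let $\mathcal L$ be a lattice not commensurable with $\Sp(4,\Z)$. Passing
to a torsion-free subgroup of finite index, we regard it as a lattice in
$\SO_0(3,2)$. By Margulis' arithmeticity theorem \cite{Ma} and the
classification of groups of type $B_2$, it shares a subgroup of finite
index with a group $\SO(q,\mathcal O_F)$. Here $F\subset\R$ is a totally
real number field, and $q$ is a form over $F$ of signature $(3,2)$ which is
definite at the other real places. By our assumption, $q$ is not split if
$F=\Q$.

\begin{lemma}
There is an orthogonal basis $e_1,\dots,e_5$ over $F$, with
$q(e_4)>0>q(e_5)$, such that $B=e_5^\perp$ and the plane spanned by
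$e_4,e_5$ are both anisotropic over $F$.
\end{lemma}

\begin{proof}
If $F\ne\Q$, then $q$ itself is anisotropic, and any orthogonal basis with
these signs will do.

Let $F=\Q$. By Meyer's theorem $q$ is the sum of a hyperbolic plane and a
ternary form $q_3$. Since $q$ is not split, $q_3$ is anisotropic over $\Q$.
It is indefinite, so it is anisotropic over some $\Q_p$. Choose a rational
number $d>0$ in the class of $\det q_3$ modulo squares in $\Q_p^\times$.
Then $q_3\oplus\langle d\rangle$ is similar over $\Q_p$ to the norm form of
the quaternion division algebra, so it is anisotropic.

Write the hyperbolic plane as $\langle d,-d\rangle$, and let $e_5$ be its
basis vector of norm $-d$. Then $B=q_3\oplus\langle d\rangle$. An
indefinite quaternary form represents every non-zero rational number, so
there is $e_4\in B$ with $q(e_4)=2d$. The form $\langle2d,-d\rangle$ is
anisotropic. Complete $e_4,e_5$ to an orthogonal basis.
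\end{proof}

The group $\mathcal L\cap\SO_0(B\otimes\R)$ is a cocompact lattice in
$\SO_0(3,1)$ \cite{BH}. It has a subgroup $\Gamma_0$ of finite index such
that the plane $e_4^\perp\subset\HH^3$ projects to an embedded closed
two-sided surface $\Sigma$ in $M=\HH^3/\Gamma_0$; see \cite{Mi}, \cite{JM}.

The special orthogonal group $T$ of the plane spanned by $e_4,e_5$ is the
norm one torus of a quadratic field extension of $F$, and this extension
splits at exactly one real place. By Dirichlet's unit theorem, the identity
component of $T(\R)$ contains an element $c\ne1$ of $\mathcal L$. It
commutes with $\pi_1\Sigma$, which fixes $e_4$ and $e_5$.

Bend the inclusion of $\Gamma_0$ along $\Sigma$ by $c$. That is, conjugate
one factor of the amalgam by $c$ if $\Sigma$ separates, and multiply the
stable letter by $c$ if it does not. The resulting representation $\rho_c$
takes values in $\mathcal L$. A path from $1$ to $c$ in $T(\R)$ joins it to
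the inclusion. So $\rho_c$ is faithful and Anosov by Theorem \ref{barbot}.

Each component of $M\setminus\Sigma$ has a fundamental group whose limit
set does not lie in a circle. This group is therefore Zariski dense in
$\SO(3,1)$. The subalgebra $\mathfrak{so}(3,1)\subset\mathfrak{so}(3,2)$ is
maximal, since the quotient is an irreducible module. If the image of
$\rho_c$ were not Zariski dense, it would normalize this subalgebra and so
preserve the line $\R e_5$. In the separating case this is impossible,
because the only invariant line of the conjugated factor is
$\R ce_5\ne\R e_5$. In the other case it is impossible because the image of
the stable letter moves $\R e_5$. This proves Theorem \ref{dichotomy}(2).
\qed

\section{Open questions.}\label{s-open}

\subsection{Hyperbolic manifolds}

The proof of Theorem \ref{dichotomy}(1) relies on the boundary maps, and
says nothing about subgroups which have none.

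\begin{question}\label{q-hyp}
Does $\Sp(4,\Z)$ contain the fundamental group of a closed hyperbolic
$3$-manifold?
\end{question}

\subsection{Other manifolds}

Section \ref{s-double} uses the fact that the Picard group is commensurable
with the reflection group of a pyramid.

\begin{question}
For which cusped hyperbolic $3$-manifolds does the fundamental group of the
double embed virtually in $\Sp(4,\Z)$?
\end{question}

The group $\Sp(4,\Z)$ has virtual cohomological dimension $4$. After
\cite{LT} and Theorem \ref{main}, this is the only dimension left.

\begin{question}
Is some thin subgroup of $\Sp(4,\Z)$ the fundamental group of a closed
aspherical $4$-manifold?
\end{question}

\end{document}
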